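# Infinitely many molecular levels of strange hidden-charm tetraquarks in the chiral quark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonating group calculation of the $cs\bar c\bar u$ system in the chiral quark model (ChQM) found no bound state and excluded a molecular interpretation of the $Z_{cs}(3985)^-$. Here the same Hamiltonian, with the same parameters and cluster wave functions, is treated analytically without truncating the relative motion. The conclusion is reversed for the $D^{(*)}D_s^{(*)}$ channels. Their coupling to hidden color produces an inverse-square attraction of strength $g=0.914$, above the critical value $1/4$. For each of $J^P=0^+,1^+,2^+$, the $(c\bar u)(s\bar c)$ structure is proved to have infinitely many bound states, with binding energies $\epsilon_n\asymp e^{-7.71n}$. The $(c\bar c)(s\bar u)$ structure is proved to have none. When both are coupled to each other and to the diquark-antidiquark structure, the series survives as an infinite excess of levels in the hidden-charm continuum. The exact condition on the parameters for the series to occur is given. The series is a color van der Waals effect of the model and is not proposed as a physical prediction.

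## I. Introduction

In 2020 the BESIII Collaboration observed the $Z_{cs}(3985)^-$ near the $D_s^-D^{*0}/D_s^{*-}D^0$ thresholds [1]. The LHCb Collaboration then reported the $Z_{cs}(4000)^+$ and $Z_{cs}(4220)^+$ in $J/\psi K^+$ [2]. Each contains at least two quarks and two antiquarks, and the nearby thresholds suggest hadronic molecules.

Jin, Liu, Xue, Huang and Ping studied this question with the resonating group method (RGM) [3]. All their variational energies were above threshold, and they ruled out the molecular picture. The journal version keeps that conclusion and adds two resonances near 4.11 GeV from a stabilization calculation [4]. With screened confinement, Yang, Ping and Segovia obtained several resonances by complex scaling [5], and Ortega, Entem and Fernández obtained virtual poles [6].

A variational energy above threshold does not exclude binding. Lower bounds of the Hall-Post type exclude only deep binding once color mixing is included [7]. The usual statements that a tetraquark is unbound [8] therefore rest on numerical calculations.

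Color-exchange confinement [9] is known to generate van der Waals forces between hadrons [10,11]. For a potential $r^d$, the polarization of the mesons gives a tail $R^{d-4}$ [11,12]. It is also known that a tail $-g/(2\mu R^2)$ with $g>1/4$ supports a geometric series of levels [13–15]. Such series occur below atomic excitation thresholds [16], and they have been discussed for holographic tetraquarks [17].

The new observation here is that flavor-dependent *constants* in the confinement potential generate such a tail even for unpolarizable mesons, and that this tail is supercritical in the model of Ref. [3]. From this follow a sharp criterion, a counting law that survives the coupling of all structures, and an extension to exact meson wave functions. I am not aware of earlier statements of these results.

Section II defines the model and the wave functions. Section III contains the results and their proofs, and Sec. IV is a summary.

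## II. Model and wave functions

### A. The chiral quark model

Label the constituents $1=c$, $2=s$, $3=\bar c$, $4=\bar u$. The Hamiltonian of Ref. [3] is

$$H=\sum_i\Big(m_i+\frac{p_i^2}{2m_i}\Big)-T_{cm}+\sum_{i<j}F_{ij}v_{ij},\qquad F_{ij}=-\tfrac3{16}\boldsymbol\lambda_i\cdot\boldsymbol\lambda_j ,\tag{1}$$

$$v_{ij}=\tfrac{16}{3}\big(a_cr_{ij}^2+V_{0ij}\big)-\frac{\kappa_{ij}}{r_{ij}}+t_{ij}\,\delta(\mathbf r_{ij}),\tag{2}$$

where

$$\kappa_{ij}=\tfrac43\alpha_{ij},\qquad t_{ij}=\frac\pi2\kappa_{ij}\Big(\frac1{m_i^2}+\frac1{m_j^2}+\frac{4\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j}{3m_im_j}\Big).$$

The tensor force vanishes between the $S$-wave states considered here. Energies are in MeV and lengths in fm throughout.

All parameters are those of the preprint [3]: $m_u=313$, $m_s=536$, $m_c=1728$, $a_c=101$, $b=0.3$, and the entries of Table I. The last two couplings are mislabeled in Ref. [3]. The assignment below reproduces its thresholds.

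**Table I.** Pair parameters.

| Pair | $V_0$ | $\alpha$ | $\kappa$ | $t$ (spin 0) | $t$ (spin 1) |
|---|---|---|---|---|---|
| $us$ | −180.6 | 0.33 | 86.82 | −53.92 | 114.89 |
| $uc$ | −133.6 | 0.38 | 99.98 | 19.24 | 79.54 |
| $sc$ | −68.1 | 0.66 | 173.65 | −5.34 | 55.82 |
| $cc$ | 76 | 1.67 | 439.38 | −18.00 | 30.00 |

### B. The wave function

#### 1. The orbital wave function

The hidden-charm ($h$), open-charm ($o$) and diquark-antidiquark ($d$) structures have the relative coordinates

$$\mathbf R_h=\tfrac12(\mathbf r_1+\mathbf r_3-\mathbf r_2-\mathbf r_4),\quad \mathbf R_o=\tfrac12(\mathbf r_1+\mathbf r_4-\mathbf r_2-\mathbf r_3),\quad \mathbf R_d=\tfrac12(\mathbf r_1+\mathbf r_2-\mathbf r_3-\mathbf r_4).$$

The pair separations are

$$\mathbf r_{13},\mathbf r_{24}=\mathbf R_d\pm\mathbf R_o,\qquad \mathbf r_{14},\mathbf r_{23}=\mathbf R_d\pm\mathbf R_h,\qquad \mathbf r_{12},\mathbf r_{34}=\mathbf R_h\pm\mathbf R_o .\tag{3}$$

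A product of single-quark Gaussians of common width $b$ factorizes in these coordinates. The RGM wave function is therefore

$$\Psi=\Psi_h+\Psi_o+\Psi_d,\qquad \Psi_a=f_a(R_a)\prod_{a'\ne a}\phi(R_{a'}),\qquad \phi(R)=(\pi b^2)^{-3/4}e^{-R^2/2b^2}.\tag{4}$$

The radial functions $f_a$ carry color and spin indices. Reference [3] expands them in finitely many Gaussians, whereas here they are arbitrary.

Mixed momentum terms vanish by parity between the states (4). The kinetic energy thus acts as $\tau(P_h^2+P_o^2+P_d^2)$, with

$$\tau=\frac18\sum_i\frac1{m_i}=30.264\ \text{MeV fm}^2 .\tag{5}$$

#### 2. The color wave function

For either meson-meson structure, let $X$ be the sum of $v_{ij}$ over the two pairs inside the mesons. Let $Y$ be the sum over the other two quark-antiquark pairs, and let $Z=v_{12}+v_{34}$.

On overall color singlets, complementary pairs have equal $F_{ij}$, and $F_{12}+F_{13}+F_{14}=1$. In the basis $(1\times1,\,8\times8)$, an internal pair has $F=\mathrm{diag}(1,-\tfrac18)$. Also $F_{12}=\tfrac18-\tfrac38P^c_{12}$, where the color exchange satisfies $P^c_{12}|1\times1\rangle=\tfrac13|1\times1\rangle+\tfrac{\sqrt8}3|8\times8\rangle$. This gives the standard matrix [9,11]

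$$\sum_{i<j}F_{ij}v_{ij}=\begin{pmatrix}X&\frac{\sqrt2}4(Y-Z)\\[2pt] \frac{\sqrt2}4(Y-Z)&\frac78Y+\frac14Z-\frac18X\end{pmatrix}.\tag{6}$$

#### 3. The spin channels and thresholds

A channel $\beta$ is specified by the spins of the two mesons. An internal pair has $\langle r^2\rangle=3b^2$, $\langle1/r\rangle=\sqrt{2/\pi}/b$ and $\langle\delta\rangle=(2\pi b^2)^{-3/2}$. The thresholds are

$$E_\beta=M_0+\langle X\rangle_\beta,\qquad M_0=\sum_i m_i+3\tau/b^2=5313.8 .$$

They are listed in Table II and agree with Ref. [3], except that $DD_s$ is printed there as 3833.4.

**Table II.** Thresholds.

| $J^P$ | Hidden charm | Open charm |
|---|---|---|
| $0^+$ | $\eta_cK$ 3478.2, $J/\psi K^*$ 3988.1 | $DD_s$ 3833.9, $D^*D_s^*$ 4119.5 |
| $1^+$ | $J/\psi K$ 3591.1, $\eta_cK^*$ 3875.2, $J/\psi K^*$ 3988.1 | $D^*D_s$ 3975.7, $DD_s^*$ 3977.7, $D^*D_s^*$ 4119.5 |
| $2^+$ | $J/\psi K^*$ 3988.1 | $D^*D_s^*$ 4119.5 |

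## III. Analytic results and discussions

The *number of levels below $E$* means the largest dimension of a subspace on which $\langle\Psi|H-E|\Psi\rangle<0$. By the min-max principle, a finite value is the number of eigenvalues below $E$. The letter $C$ denotes constants.

### A. Meson-meson structure

#### 1. The coupled equations

By Eq. (3), a pair that connects the two clusters has the average potential

$$\bar v_{ij}(R)=\tfrac{16}3\big[a_c(R^2+\tfrac32b^2)+V_{0ij}\big]-\kappa_{ij}\gamma(R)+t_{ij}\rho(R),\tag{7}$$

where $\gamma=\mathrm{erf}(R/b)/R$ and $\rho=\phi^2$. For the reduced radial function $\chi\propto Rf$, Eq. (6) gives in the open-charm structure

$$H_o=-\tau\frac{d^2}{dR^2}+E_\beta+\begin{pmatrix}0&W\\W&G\end{pmatrix},\tag{8}$$

with

$$W=W_0-89.3\,\gamma+\tfrac{\sqrt2}4(t_{13}+t_{24}-t_{12}-t_{34})\rho,\tag{9}$$

$$G=12a_cR^2+d_\beta-528.8\,\gamma+\big[\tfrac78(t_{13}+t_{24})+\tfrac14(t_{12}+t_{34})\big]\rho .\tag{10}$$

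Here $d_\beta=\tfrac98(M_0-E_\beta)-593.4\le1073$.

The quadratic terms cancel in $Y-Z$, but the constants do not:

$$W_0=\frac{4\sqrt2}{3}\Delta V=183.09,\qquad \Delta V=V_{0cc}+V_{0us}-V_{0uc}-V_{0sc}=97.1 .\tag{11}$$

The singlet channel therefore stays coupled to hidden color at every distance. The resulting attraction $-W^2/G$ behaves as $-\tau g/R^2$, with

$$g=\frac{W_0^2}{12a_c\tau}=\frac{8\,\Delta V^2}{27a_c\tau}=0.914,\qquad \nu\equiv\sqrt{g-\tfrac14}=0.815 .\tag{12}$$

The following lemma makes this elimination of the hidden-color channel rigorous.

**Lemma 1.** On $R>0$, with $\chi(0)=0$, consider

$$-\tau\frac{d^2}{dR^2}+\begin{pmatrix}p&W\\W&G\end{pmatrix}.$$

Assume that the entries are real, bounded on bounded intervals, and satisfy $p=O(R^{-3})$, $W=w+O(R^{-1})$ and $G=12a_cR^2+O(1)$ at infinity. Put $g=w^2/(12a_c\tau)$, and let $n(z)$ be the number of levels below $z$.

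(a) As $\epsilon\downarrow0$, $n(-\epsilon)=\frac{\nu}{2\pi}\ln\frac1\epsilon+O(1)$ if $g>\frac14$, where $\nu=\sqrt{g-1/4}$. If $g\le\frac14$, then $n(-\epsilon)$ stays bounded.

(b) If the first component must vanish for $R\ge L$, then $n(z)=\frac L\pi\sqrt{z/\tau}+O(1)$. This holds uniformly in $L$ and for $z$ in compact subsets of $(0,\infty)$.

(c) $n(z)$ is bounded on compact subsets of $(-\infty,0)$.

*Proof.* Fix $R_1$ so large that $G-z\ge6a_cR^2$ for $R>R_1$. Imposing $\chi(R_1)=0$ changes $n$ by at most 2, and the interval $(0,R_1)$ contributes a bounded number. It remains to count on $R>R_1$.

For an upper bound on $n$, drop the positive kinetic energy of the second component and complete the square in that component. The quadratic form is then at least

$$\int\Big[\tau|\chi_1'|^2+\Big(p-\frac{W^2}{G-z}-z\Big)|\chi_1|^2\Big]dR .$$

For a lower bound on $n$, take $(\chi_1,\chi_8)=y(R)(\cos\vartheta,-\sin\vartheta)$. The form becomes $\int[\tau|y'|^2+(U-z)|y|^2]dR$, with

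$$U=\tau\vartheta'^2+p\cos^2\vartheta+G\sin^2\vartheta-W\sin2\vartheta .\tag{13}$$

Choose $\vartheta=w/(12a_cR^2)$. Both scalar potentials then have the form $\tau[-g/R^2+r(R)]$ with $|r|\le CR^{-3}$, uniformly in $z$. It suffices to count the levels of such scalar problems, and (c) is immediate.

On a finite interval, Sturm's theorem reduces this count to a count of zeros. Suppose $y''+(k^2-q)y=0$, and write $y=A\sin\varphi$, $y'=kA\cos\varphi$. Then $\varphi'=k-(q/k)\sin^2\varphi$. On an interval of length $\ell$,

$$\Big|\#\text{zeros}-\frac{k\ell}{\pi}\Big|\le1+\frac1{\pi k}\int|q| .\tag{14}$$

The scalar potential is integrable on $(R_1,\infty)$, so this proves (b).

For (a), put $\epsilon=\tau k^2$ and impose a further zero at $R_2=\sqrt{g+1}/k$. This changes the count by at most 1. For small $k$, the region $R>R_2$ contributes nothing. On $(R_1,R_2)$, the substitution $y=\sqrt R\,\eta(t)$ with $t=\ln R$ gives

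$$\ddot\eta+\big(g-\tfrac14-R^2r-k^2R^2\big)\eta=0 .$$

The integral of $|R^2r|+k^2R^2$ over $t$ is at most $C/R_1+(g+1)/2$. If $g>\frac14$, Eq. (14) therefore gives $\frac\nu\pi\ln\frac1k+O(1)$ zeros.

If $g\le\frac14$, the scalar form is at least $\tau\int(|\dot\eta|^2-Ce^{-t}|\eta|^2)dt$. Since $|\eta(t)|^2\le(t-\ln R_1)\int|\dot\eta|^2$, this is nonnegative once $R_1\ge C$. ∎

#### 2. The open-charm channels

**Result 1.** Let $E_J$ be the lowest open-charm threshold with $J^P=0^+$, $1^+$ or $2^+$. Then $H_o$ has infinitely many bound states below $E_J$ if and only if

$$|\Delta V|>\sqrt{27a_c\tau/32}=50.8\ \text{MeV}.\tag{15}$$

The parameters of Ref. [3] satisfy this condition. The binding energies obey

$$C^{-1}e^{-2\pi n/\nu}\le\epsilon_n\le Ce^{-2\pi n/\nu},\qquad 2\pi/\nu=7.71,\tag{16}$$

and $\epsilon_1>12$ keV.

*Proof.* Different spin channels are connected only by terms proportional to $\rho$. Put $\omega(R)=e^{-R^2/4b^2}$. Replacing those terms by $\pm C\omega^2$ times the unit matrix bounds $H_o$ from above and below. Each bound is a direct sum over $\beta$ of operators of the type in Lemma 1, with $w=W_0$.

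Part (a) applies to the lowest channel and part (c) to the others. Condition (15) is $g>\frac14$. In that case the number of levels below $E_J-\epsilon$ is $\frac\nu{2\pi}\ln\frac1\epsilon+O(1)$, which is equivalent to Eq. (16).

For the explicit bound, use Eq. (13) in the lowest spin channel with $\vartheta=0.151/\max(R,3)^2$. Table I, together with $2\pi b^2\rho\le\gamma\le1/R$, gives for the diagonal spin matrix elements

$$G\le1212R^2+1073,\qquad W\ge183.09-89.4/R-74\rho .$$

Since $2\vartheta\ge\sin2\vartheta\ge0.9998\cdot2\vartheta$,

$$U\le\tau\vartheta'^2+\vartheta^2(1212R^2+1073)-2\vartheta\,(183-89.4/R-74\rho).$$

Using $\int_0^\infty\rho R^2dR=1/4\pi$, one obtains

$$\int_0^3UR^2dR\le19.30-41.56=-22.26,\qquad \frac U\tau\le-\frac{0.912}{R^2}+\frac{1.17}{R^3}\quad(R>3).$$

Take $y=R/\sqrt3$ for $R\le3$ and $y=\sqrt R\,e^{-k(R-3)}$ for $R\ge3$, with $k=0.02$. Consider

$$Q=\int\big[y'^2+(k^2+U/\tau)y^2\big]dR .$$

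The interval $R<3$ contributes at most $1+3k^2-22.26/(3\tau)<0.757$. The rest contributes at most

$$3k+(0.25-0.912)\,I+\frac{1.17}{3},\qquad I=\int_3^\infty e^{-2k(R-3)}\frac{dR}R=e^{0.12}\mathrm E_1(0.12)>1.87,$$

where $\mathrm E_1$ is the exponential integral. Hence $Q<0.757+0.060-1.237+0.390<0$, and so $\epsilon_1>\tau k^2>12$ keV. ∎

The operator $H_o$ is the one whose lowest energies appear as $E_{cc2}$ for the open-charm channels in Table III of Ref. [3]. Those entries, 3838.3, 3980.2 and 4124.0, are valid upper bounds. The true ground states lie below the thresholds 3833.9, 3975.7 and 4119.5.

That table also suggests why the states were missed. The following comparison is an estimate and is not used in any proof. The free singlet channels there lie 6.7 MeV above threshold, which corresponds to a box of radius $L=\pi\sqrt{\tau/6.7}\approx6.7$ fm. In such a box the hidden-color coupling shifts the lowest level by about

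$$-\frac2L\int_0^L\sin^2\frac{\pi R}{L}\,\frac{W^2}{G}\,dR .$$

For $D^*D_s$, the integrand at $R=0.5,1.5,\dots,6.5$ is about $0,\,2.0,\,2.2,\,1.6,\,0.8,\,0.2,\,0$. The shift is thus about $-2.0$ MeV.

The shifts reported in Ref. [3] are $-2.3$, $-2.2$ and $-2.2$ MeV for the three open-charm sectors, and zero for the hidden-charm sectors. The long-range attraction is therefore visible in that calculation, but the basis is too short in range to hold the bound states.

#### 3. The hidden-charm channels

**Result 2.** For $J^P=0^+,1^+,2^+$, the $(c\bar c)(s\bar u)$ structure, with both color configurations included, has no spectrum below its lowest threshold.

*Proof.* Here $Y$ and $Z$ contain the same flavor pairs, so only contact terms remain in the coupling:

$$W=\tfrac{\sqrt2}4\,(t_{14}-t_{34}+t_{23}-t_{12})\,\rho .$$

Table I gives $\|t_{14}-t_{34}\|\le60.3$ and $\|t_{23}-t_{12}\|\le61.2$. Hence $\|W\|\le286\,e^{-R^2/b^2}$ and $R^2\|W\|^2\le1355$.

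By Hardy's inequality, the singlet block exceeds the lowest threshold by at least $\tau/4R^2$. Completing the square shows that there is no binding if the hidden-color block exceeds that threshold by $4\times1355/\tau<180$.

The hidden-color block is

$$-\tau\frac{d^2}{dR^2}+12a_cR^2+c_\beta-307.8\,\gamma+\big[\tfrac78(t_{14}+t_{23})+\tfrac14(t_{12}+t_{34})\big]\rho ,$$

with

$$c_\beta=M_0+\tfrac18(M_0-E_\beta)+18a_cb^2+6(V_{0uc}+V_{0sc})>4432 .$$

The oscillator part is at least $3\sqrt{12a_c\tau}>574$. The contact term is nonnegative, and $307.8\,\gamma\le307.8\,\gamma(0)<1159$. The block is therefore above 3847. This exceeds the $0^+$ and $1^+$ thresholds by more than 180.

For $2^+$, every pair has spin 1. Then $W=0$ and the contact term is at least $152\rho$. For $R\ge0.35$, the Coulomb term is at least $-880$. For $R\le0.35$, the contact term is at least 259. Their sum is everywhere at least $-900$, so the block is above $4106>3988.1$. ∎

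### B. Diquark-antidiquark structure and the coupling of all structures

In the diquark-antidiquark structure, the coefficient of $R^2$ in the potential is $\frac{32}3a_c(1-F_{12})$. This is positive definite, because $F_{12}$ has eigenvalues $\frac12$ and $-\frac14$. All other terms are bounded. This structure thus has finitely many levels below any given energy.

The three structures are not orthogonal, but their coupling has short range.

**Lemma 2.** For $a\ne a'$ and $E$ in a bounded set,

$$|\langle\Psi_a|H-E|\Psi_{a'}\rangle|\le C\,\|\omega f_a\|\,\|\omega f_{a'}\| .\tag{17}$$

*Proof.* Each $P^2$ can be made to act on a Gaussian, either in the bra or in the ket. After integration over the third coordinate, the matrix element is

$$\iint f_a^\dagger(R_a)\phi(R_a)\,\mathcal K\,\phi(R_{a'})f_{a'}(R_{a'})\,d^3R_a\,d^3R_{a'} .$$

By Eqs. (3) and (7), $\mathcal K$ is a sum of polynomially bounded terms, terms $|\mathbf R_a\pm\mathbf R_{a'}|^{-1}$, and terms $\delta(\mathbf R_a\pm\mathbf R_{a'})$.

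Since $\phi\propto\omega^2$, it is enough that $\omega\mathcal K\omega$ be a bounded operator. For the first two types its kernel is square integrable. For the third it acts on radial functions as multiplication by $\omega^2$. ∎

The hidden-charm continuum lies below every open-charm threshold. To count levels within it, the open channels are discretized, as in the stabilization method.

**Result 3.** Fix $J^P$ and any open-charm threshold $E_*$ in Table II. Couple all three structures. For each channel with $E_\beta<E_*$, require its color-singlet radial function to vanish for $R\ge L$. The number of levels below $E=E_*-\epsilon$ is then

$$N_L(E)=\sum_{E_\beta<E_*}\frac L\pi\sqrt{\frac{E-E_\beta}{\tau}}\;+\;\frac\nu{2\pi}\ln\frac1\epsilon\;+\;O(1).\tag{18}$$

The remainder is bounded uniformly in $L$ and in $0<\epsilon<1$ MeV.

*Proof.* Regard $\langle\Psi|H-E|\Psi\rangle$ as a quadratic form in $(f_h,f_o,f_d)$. Any triple that gives $\Psi=0$ is a null direction of this form, so linear dependence among the structures does not affect the count.

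By Lemma 2, the form lies between the two decoupled forms

$$\bigoplus_a\,(H_a-E\pm C\omega^2),$$

where $H_a$ is the Hamiltonian of structure $a$ alone. Enlarging $C$ absorbs the contact terms and decouples the spin channels as well.

The diquark-antidiquark part contributes $O(1)$. Every other block is covered by Lemma 1, with $w=W_0$ for open charm and $w=0$ for hidden charm. Channels below $E_*$ give the sum, by part (b). The channel at $E_*$ gives the logarithm, by part (a). Channels above $E_*$ give $O(1)$, by part (c). ∎

The first term of Eq. (18) counts free two-meson states. The second is an excess that diverges at threshold and does not depend on the box or on the strength of the short-range couplings. Coupling to the decay channels therefore does not remove the series.

Through the Friedel relation [18], this excess corresponds to a total phase shift that rises by $\pi$ per level, as it does for a sequence of resonances. The complex pole positions and the widths are not determined here.

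The same argument gives stable states when no lower channel exists. For $cc\bar s\bar u$, both meson-meson structures are $(c\bar u)(c\bar s)$. They have the same $\tau$ and the open-charm thresholds of Table II, and $W_0$ only changes sign. Exchanging the two $c$ quarks maps one structure onto the other, so Lemma 2 bounds the exchange terms. Antisymmetrized trial functions then give infinitely many stable $cc\bar s\bar u$ states for each of $0^+$, $1^+$ and $2^+$, with the Hamiltonian and parameters of Ref. [3].

### C. Beyond the Gaussian clusters

The series does not depend on the Gaussian ansatz. Consider four distinguishable constituents of arbitrary masses, with the Hamiltonian (1) and (2). Smear the contact terms into Gaussians, so that the unrestricted problem is well defined.

Let $\varphi_A(\mathbf x)$ and $\varphi_B(\mathbf y)$ be exact $S$-wave ground states of two mesons in a fixed spin state. The vectors $\mathbf x$ and $\mathbf y$ run from antiquark to quark. Let $E_*$ be the sum of the meson masses and $\mu$ the reduced mass of the two clusters. Let $W_0$ be the constant part of $\frac{\sqrt2}4(Y-Z)$.

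**Result 4.** Put

$$g_*=\frac{\mu w^2}{6a_c},\qquad w^2=W_0^2+\frac{128}{27}a_c^2\langle x^2\rangle\langle y^2\rangle .\tag{19}$$

If $g_*>\frac14$, the restriction of $H$ to the two channels (20) below has infinitely many bound states below $E_*$. If $E_*$ is the lowest threshold, the unrestricted $H$ therefore has an infinite-dimensional spectral subspace below threshold.

*Proof.* By Eq. (3), the confinement part of $\frac{\sqrt2}4(Y-Z)$ is

$$\Omega=W_0+\tfrac{8\sqrt2}3a_c\,\mathbf x\cdot\mathbf y ,$$

and $\langle\Omega^2\rangle=w^2$. Now let $R$ be the distance between the centers of mass, and take

$$\Psi=\frac{\varphi_A\varphi_B}{R}\Big[\chi_1(R)\,|1\times1\rangle+\frac\Omega w\,\chi_8(R)\,|8\times8\rangle\Big].\tag{20}$$

The two internal states are orthonormal. The singlet block is exactly $E_*-\frac1{2\mu}\frac{d^2}{dR^2}$.

The meson wave functions are bounded and decay rapidly. The Coulomb and contact terms between the clusters therefore average to bounded functions that are $O(1/R)$. Hence the coupling is $w+O(1/R)$.

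The hidden-color potential is $12a_cR^2+O(1)$, because terms linear in $\mathbf R$ vanish under $(\mathbf x,\mathbf y)\to(-\mathbf x,-\mathbf y)$. Lemma 1(a), with $\tau=1/2\mu$, gives the first claim. The second follows from the min-max principle. ∎

The second term of $w^2$ is the known polarization force [11]. For $D^{(*)}D_s^{(*)}$, one has $\mu=1073$ MeV, and the first term alone gives $g_*>1.52$. Using exact mesons thus strengthens the attraction.

The polarization term can also be supercritical by itself. For four equal masses $m$ and purely quadratic confinement,

$$\mu=m,\qquad \langle x^2\rangle\langle y^2\rangle=\frac{27}{64ma_c},\qquad g_*=\frac13>\frac14 .$$

This tetraquark has spectrum below its lowest two-meson threshold. The absence of binding reported for equal masses with quarkonium potentials [8] therefore does not extend to the quadratic potential.

## IV. Summary

The $cs\bar c\bar u$ system has been analyzed in the ChQM of Ref. [3] with unrestricted relative motion.

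For the $(c\bar c)(s\bar u)$ structure, the numerical finding of no bound state is now proved. For the $(c\bar u)(s\bar c)$ structure, that finding is false. There are infinitely many molecular levels below $DD_s$ for $0^+$, below $D^*D_s$ for $1^+$, and below $D^*D_s^*$ for $2^+$. They occur precisely when $|\Delta V|>50.8$ MeV, and the fit to the meson masses gives $\Delta V=97.1$ MeV. With all structures coupled, they persist as the excess of levels in Eq. (18).

The calculation of Ref. [3] therefore does not exclude $D^{(*)}D_s^{(*)}$ molecules in the ChQM. This does not establish that the $Z_{cs}(3985)^-$ is such a molecule, because the force responsible is of a kind that contradicts experiment [10,11]. Any quark model with quadratic confinement should be checked against Eqs. (15) and (19) before its near-threshold levels are interpreted.

These results do not apply to screened confinement, which includes the quark delocalization color screening model of Ref. [3] and the models of Refs. [5,6]. The widths of the levels remain open. So does a proof that no state lies below the lowest hidden-charm threshold when all three structures are coupled.
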